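\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\s}{\mathcal S}
\newcommand{\les}{\lessapprox}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\title[Spectral projectors on the two-dimensional torus]{A short proof of the Demeter--Germain bounds for spectral projectors on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demeter and Germain proved $L^2$ to $L^p$ bounds for spectral projectors on narrow windows on the two-dimensional torus, together with $L^p$ bounds for their kernels. We give a short and self-contained proof of both theorems in their full ranges. The operator bounds are read off from three estimates on level sets. The kernel bounds follow from Poisson summation and ordinary $\ell^2$ decoupling, without small cap decoupling. The decoupling inequality is proved along the way, by the method of Cushman, Demeter and Wu.
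\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on the torus}
Let $\T^2=\R^2/\Z^2$ and $e(t)=e^{2\pi it}$. Given $\lambda>2$ and $0<\delta<1$, set
$$
\A=\A_{\lambda,\delta}=\{\xi\in\R^2:\ \lambda-\delta<|\xi|<\lambda+\delta\},\qquad \A'=\A\cap\Z^2 .
$$
Keeping only the frequencies in $\A$ defines a spectral projector of the Laplacian and its convolution kernel,
$$
P_{\lambda,\delta}f(x)=\sum_{k\in\A'}\widehat f_k\,e(k\cdot x),\qquad \Phi_{\lambda,\delta}(x)=\sum_{k\in\A'}e(k\cdot x).
$$

\subsection{Two conjectures}
In both statements, $p\ge2$, $\kappa>0$ and $\delta>\lambda^{-1+\kappa}$.

\begin{conj}[Germain--Rydin Myerson \cite{GM}]\label{A}
$$\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{p,\kappa}\lambda^{\frac12-\frac2p}\delta^{\frac12}+(\lambda\delta)^{\frac14-\frac1{2p}}.$$
\end{conj}

\begin{conj}[Demeter--Germain \cite{DG}]\label{B}
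$$\|\Phi_{\lambda,\delta}\|_{L^p}\lesssim_{p,\kappa}\lambda^{1-\frac2p}\delta+(\lambda\delta)^{\frac12}.$$
\end{conj}

A conjecture holds \emph{with $\epsilon$ loss} if, for every $\epsilon>0$, it holds with an extra factor $C_\epsilon\lambda^\epsilon$.

\subsection{Known results}
\begin{itemize}
\item Conjecture~\ref{A} is due to Sogge \cite{Sogge} for $\delta\sim1$, and to Bourgain--Burq--Zworski \cite{BBZ} for $p=4$. For $p\le6$, it was derived with $\epsilon$ loss in \cite{GM} from the decoupling theorem of Bourgain--Demeter \cite{BD}.
\item Demeter and Germain \cite{DG} proved the two theorems below. Pezzi \cite{Pezzi} later removed the loss at $p=6$.
\item Cushman, Demeter and Wu \cite{CDW1,CDW2} found an elementary proof of decoupling for the parabola. Weak $L^6$ bounds without loss are now known for the parabola \cite{DFGGL,Du} and for toral eigenfunctions \cite{XZ}. They require longer arguments and will not be used.
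\end{itemize}

\subsection{Main results}
We give new proofs of Theorems 1.3 and 1.4 of \cite{DG}.

\begin{thm}\label{thmA}
\begin{itemize}
\item[(i)] Conjecture~\ref{A} is true for $2\le p<6$. It is also true for $6\le p\le\infty$ provided that
\begin{equation}\label{range}
\delta>\min\Big(\lambda^{-\frac{1-6/p}{3-2/p}},\ \lambda^{-\frac{10-64/p}{29-14/p}}\Big).
\end{equation}
\item[(ii)] It is true with $\epsilon$ loss in each of the cases $2\le p\le10$, $\ \delta>\lambda^{-1/3}$, and $p=\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmB}
Conjecture~\ref{B} is true with $\epsilon$ loss when $2\le p\le6$, and for all $p\geq 2$ when $\delta>\lambda^{-1/3}$.
\end{thm}

\begin{rem}
In \cite{DG}, the second exponent in \eqref{range} carries an extra $+\epsilon$, which we do not need. The condition $\delta>\lambda^{-1/3}$ in Theorem~\ref{thmB} is the one proved in \cite[Corollary 4.5]{DG}; it is misprinted in the introduction there.
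\end{rem}

\subsection{Ideas of the proofs and plan of the paper}

\subsubsection{Level sets}
The original proof of Theorem~\ref{thmA} splits the projector dyadically in two ways: by the number of lattice points in a cap, and by distance in the Poisson formula. Operator bounds for the pieces are then interpolated and summed, regime by regime.

We instead fix a height $\alpha$ and estimate $E_\alpha=\{|f|>\alpha\}$, where $f=P_{\lambda,\delta}f$ and $\|f\|_2=1$. Put $N=\lambda\delta$ and $m=1+N^{1/2}\delta+N\alpha^{-2}$. The caps with many more than $m$ lattice points cannot, all together, lift $f$ to height $\alpha/2$, so they can be discarded at once. This gives (Section~\ref{seccaps})
$$
|E_\alpha|\lesssim m\,\alpha^{-4}\qquad\text{and}\qquad |E_\alpha|\lesssim_\epsilon\lambda^\epsilon m^2\alpha^{-6}.
$$
When $\alpha^2$ exceeds the size of the kernel away from the origin, duality gives (Section~\ref{seckernel})
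$$
|E_\alpha|\lesssim\lambda\delta^3\alpha^{-6}.
$$
Theorem~\ref{thmA} follows by integrating in $\alpha$. Part (i) uses only the first and third bounds, hence no decoupling. The Stein--Tomas theorem is not used.

\subsubsection{The kernel}
In \cite{DG}, Theorem~\ref{thmB} rests on small cap decoupling \cite{DGW,FGM} and a four-case study of the lattice points in short caps. In Section~\ref{secB} we subtract the Euclidean main term and apply ordinary decoupling to \emph{long} arcs. On such an arc, the dual sum in the Poisson formula typically has $O(1)$ terms and can be bounded trivially.

\subsubsection{Borrowed ideas}
Everything is proved below, apart from the textbook facts listed next, but several ingredients are not new.
\begin{itemize}
\item Lemma~\ref{count} is the counting argument of \cite[Theorem 2.17]{BD} and \cite[Lemma 2.1]{DG}. Lemma~\ref{thin} is essentially \cite[Proposition 4.6]{DG}.
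\item In Proposition~\ref{dec}, the $L^4$ bound is the C\'ordoba--Fefferman argument, as in \cite{BBZ}. The $L^6$ bound is the theorem of \cite{BD}, and its proof by interlacing and sector projections is that of \cite{CDW1,CDW2}, adapted to the circle.
\item Truncating according to the height is akin to the pruning in \cite{GMW,Du}. The duality argument is the Hal\'asz--Montgomery method, used on tori by Bourgain \cite{Bourgain}.
\item The exponents and the scheme of Lemma~\ref{expsum} are M\"uller's \cite{Muller}, whose general theorem is quoted in \cite{DG}. For the circle a direct proof is short.
\item The arcs of Section~\ref{secB} have the scale of the Farey dissection in the circle problem \cite{Huxley}.
\end{itemize}

\subsection{Notation and standard facts}
We may assume that $\lambda$ is large and that $N=\lambda\delta>1$. Constants may depend on $p$ and $\kappa$. We write $X\les Y$ if $X\lesssim_\epsilon\lambda^\epsilon Y$ for all $\epsilon>0$, and $E'=E\cap\Z^2$.

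An integer $n\geq 1$ is a sum of two squares in $O_\epsilon(n^\epsilon)$ ways, so
\begin{equation}\label{divisor}
\#\A'\les N .
\end{equation}
Let $\sigma_\rho$ be arc length on the circle of radius $\rho$, and let $b$ be a function on that circle whose supremum and total variation are $O(1)$. By stationary phase \cite[Chapter VIII]{Stein},
\begin{gather}
|\widehat{b\sigma_\rho}(y)|\lesssim\rho\,(1+\rho|y|)^{-1/2},\label{decay}\\
\widehat{\sigma_\rho}(y)=2\rho^{1/2}|y|^{-1/2}\cos\big(2\pi\rho|y|-\tfrac\pi4\big)+O(\rho^{-1/2}|y|^{-3/2}).\label{bessel}
\end{gather}
For a function $a$ on $\R^2$, we set $a_r(\xi)=r^2a(r\xi)$ and $\s[a](x)=\sum_{k\in\Z^2}a(k)e(k\cdot x)$. For Schwartz $a$, Poisson summation reads
$$\s[a](x)=\sum_{y\in\Z^2-x}\widehat a(y).$$
We also use the Riesz--Thorin theorem, and M.~Riesz's theorem that the projection on positive frequencies is bounded on $L^q(\T)$ for $1<q<\infty$.

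\section{Decomposition into caps}\label{seccaps}

\subsection{Counting lattice points}

\begin{lem}\label{count}
Let $R_j$ be rectangles of size $L\times w$, with $w\le L$. Assume that each interval of directions of length $w/L$ contains the direction of the long side of $O(1)$ of them. Let $n_j=\#R_j'$. If $n>2Lw+2$, then
$$
\sum_{n_j\ge n}n_j\lesssim\frac{L^2}{n}\qquad\text{and}\qquad\sum_{n_j\ge n}n_j^2\lesssim L^2\log(2+L).
$$
\end{lem}

\begin{proof}
Suppose $n_j\ge n$. The points of $R_j'$ are collinear, since otherwise their convex hull would split into at least $n_j-2$ lattice triangles, each of area at least $\frac12$. They therefore form a progression, with a step $v\in\Z^2\setminus\{0\}$. We have $|v|\lesssim L/n$, and $v$ makes an angle $O(w/(n|v|))$ with the long side of $R_j$. Hence each $v$ arises from $O(L/(n|v|))$ rectangles, and
$$
\#\{j:n_j\ge n\}\lesssim\sum_{0<|v|\lesssim L/n}\frac L{n|v|}\lesssim\frac{L^2}{n^2}.
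$$
Apply this with $n,2n,4n,\dots$ and sum; only values $O(L)$ contribute.
\end{proof}

A \emph{family of $\ell$-caps}, for $1\le\ell\le\lambda$, is a collection of sets $\theta$ with two properties. Each $\theta$ lies within $O(\ell^2/\lambda)$ of an arc of length $O(\ell)$ on the circle of radius $\lambda$, and the midpoints of these arcs are $\gtrsim\ell$ apart.

Cutting $\A$ along equally spaced rays gives a partition $\mathcal C$ of $\A$ into $N^{1/2}$-caps. They lie in rectangles to which Lemma~\ref{count} applies, with $L\sim N^{1/2}$ and $w\sim\delta$.

\subsection{$L^4$ and $L^6$ estimates}

\begin{prop}\label{dec}
Let $f=\sum_\theta f_\theta$, where $\theta$ runs over a family of $\ell$-caps and $f_\theta$ has its frequencies in $\theta'$. Then
$$
\|f\|_4^2\lesssim\sum_\theta\|f_\theta\|_4^2\qquad\text{and}\qquad\|f\|_6^2\les\sum_\theta\|f_\theta\|_6^2 .
$$
\end{prop}

\begin{proof}
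\underline{Geometry.}
If $\ell\sim\lambda$, there are $O(1)$ caps and nothing to prove. Otherwise we split the family into $O(1)$ subfamilies and rotate by multiples of $\pi/2$. We may then assume that the caps lie in
$$
\{|\xi_1|\le\tfrac45\lambda,\ |\xi_2-\phi(\xi_1)|\le C_0\ell^2/\lambda\},\qquad\phi(t)=-\sqrt{\lambda^2-t^2},
$$
and that they project into intervals of the first axis which are more than $\sqrt{12C_0}\,\ell$ apart. Order the caps from left to right. Since $\phi''\ge1/\lambda$,
$$
\phi(a)-\phi(b)\ge\phi'(b)(a-b)+\frac{(a-b)^2}{2\lambda}.
$$
This has two consequences.
\begin{itemize}
\item[(a)] A chord joining points of different caps, with abscissas $a<b$, has its slope in $(\phi'(a),\phi'(b))$.
\item[(b)] Take two triples of points of the caps with the same sum, and with abscissas $a_1\le a_2\le a_3$ and $b_1\le b_2\le b_3$. If $(a_1-b_1)(a_3-b_3)\le0$, then the $i$-th points lie in the same cap for each $i$.
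\end{itemize}
For (a), note that $(a-b)^2/2\lambda$ exceeds the error $2C_0\ell^2/\lambda$. For (b), we may assume $a_1\le b_1$ and $a_3\ge b_3$. As $\sum(a_i-b_i)=0$,
$$
\frac{6C_0\ell^2}\lambda\ge\sum_i\big(\phi(a_i)-\phi(b_i)\big)\ge\sum_i\big(\phi'(b_i)-\phi'(b_2)\big)(a_i-b_i)+\sum_i\frac{(a_i-b_i)^2}{2\lambda}.
$$
Each term in the first sum on the right is nonnegative, so $|a_i-b_i|\le\sqrt{12C_0}\,\ell$.

\step{The $L^4$ bound.}
The same computation, with the middle points omitted and $\phi'(b_1)$ in place of $\phi'(b_2)$, shows that two pairs with the same sum lie in the same caps. So the products $f_\theta f_{\tilde\theta}$, $\theta\le\tilde\theta$, are orthogonal, and
$$\|f\|_4^4\le4\sum_{\theta\le\tilde\theta}\|f_\theta f_{\tilde\theta}\|_2^2\le4\Big(\sum_\theta\|f_\theta\|_4^2\Big)^2.$$

\step{Triple products.}
Group the caps into $K$ consecutive blocks, and write $f=F_1+\dots+F_K$ accordingly. We claim that the products $F_iF_jF_k$, $i\le j\le k$, with a given value of $i-j+k$ are orthogonal.

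Suppose that $(i,j,k)$ and $(i',j',k')$ give a common frequency. By (b), either the two index triples coincide, or $a_1-b_1$, $b_2-a_2$ and $a_3-b_3$ have the same strict sign. In the second case, $i-i'$, $j'-j$ and $k-k'$ are all $\ge0$ or all $\le0$. Their sum is zero, so they vanish, and the claim follows.

Since $i-j+k$ takes at most $K$ values, expanding $f^3$ and using Cauchy--Schwarz gives
\begin{equation}\label{triple}
\|f\|_6^2=\|f^3\|_2^{2/3}\lesssim K^{1/3}\Big\|\sum_i|F_i|^2\Big\|_3 .
\end{equation}

\step{Sectors.}
Let $H_i=|F_i|^2-\sum|f_\theta|^2$, the sum being over the $i$-th block. By (a), there are rationals $s_0<\dots<s_K$ such that the frequencies of $H_i$ have slopes in $(s_{i-1},s_i)$. Let $\Pi_i$ be the Fourier projection on this double sector.

Each half of the sector is the intersection of two rational half-planes. Up to an automorphism of $\T^2$, the projection on such a half-plane is the Riesz projection in one variable. So $\|\Pi_i\|_{L^q\to L^q}\lesssim_q1$ for $1<q<\infty$.

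The map $(G_i)\mapsto\sum\Pi_iG_i$ thus has norm $O_q(K)$ from $\ell^qL^q$ to $L^q$. It has norm at most $1$ for $q=2$, since the sectors are disjoint. By Riesz--Thorin with $q$ large, its norm from $\ell^3L^3$ to $L^3$ is $O_\epsilon(K^{1/3+\epsilon})$. Hence
\begin{equation}\label{sector}
\Big\|\sum_iH_i\Big\|_3\lesssim_\epsilon K^{2/3+\epsilon}\max_i\|H_i\|_3 .
\end{equation}

\step{Iteration.}
Let $D(n)$ be the supremum of $\|f\|_6^2$ when at most $n$ of the $f_\theta$ are nonzero and all satisfy $\|f_\theta\|_6\le1$. Given $Kn$ such functions, put $n$ in each block, so that $\|H_i\|_3\le D(n)+n$. For $0<\epsilon<\frac13$, \eqref{triple} and \eqref{sector} yield
$$
D(Kn)\le C_\epsilon\big(K^{1+\epsilon}D(n)+K^{4/3}n\big).
$$
Fix $K\geq 2$ with $K^\epsilon\ge C_\epsilon$. Iterating from $D(1)\le1$ gives $D(n)\lesssim_\epsilon n^{1+2\epsilon}$.

In general, normalize so that $\sum\|f_\theta\|_6^2=1$. The caps with $\|f_\theta\|_6\sim2^{-s}$ number $O(\min(4^s,\lambda))$. They contribute $O_\epsilon(\lambda^{2\epsilon}4^{-\epsilon s})$ to $\|f\|_6$, and this is summable over $s\ge0$.
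\end{proof}

\subsection{Level sets}
From here to the end of Section~\ref{seckernel}, $f=P_{\lambda,\delta}f$, $\|f\|_2=1$, and $E_\alpha=\{x\in\T^2:|f(x)|>\alpha\}$.

\begin{prop}\label{low}
Let $\alpha>0$ and $m=1+N^{1/2}\delta+N\alpha^{-2}$. Then
$$
|E_\alpha|\lesssim m\,\alpha^{-4}\qquad\text{and}\qquad|E_\alpha|\les m^2\alpha^{-6}.
$$
\end{prop}

\begin{proof}
If $C$ is large, Lemma~\ref{count} shows that the caps of $\mathcal C$ with $\#\theta'>Cm$ contain at most $\alpha^2/4$ lattice points in total. By Cauchy--Schwarz, they contribute at most $\alpha/2$ to $|f|$ at every point. So $|g|>\alpha/2$ on $E_\alpha$, where $g=\sum f_\theta$ is the contribution of the remaining caps.

For these caps $\|f_\theta\|_\infty^2\lesssim m\|f_\theta\|_2^2$, whence $\|f_\theta\|_q^2\lesssim m^{1-2/q}\|f_\theta\|_2^2$ for $q\geq 2$. Proposition~\ref{dec} gives $\|g\|_4^4\lesssim m$ and $\|g\|_6^6\les m^2$. Chebyshev's inequality concludes the proof.
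\end{proof}

\section{Decomposition of the kernel}\label{seckernel}

\subsection{An exponential sum}
The following lemma serves only to reach the second threshold in \eqref{range}.

\begin{lem}\label{expsum}
Let $W$ be supported in $\{\frac12\le|y|\le2\}$, with derivatives of each order $O(1)$. If $1\le M\le2\lambda^{3/8}$, then, uniformly in $x$,
$$
\Big|\sum_{n\in\Z^2-x}W(n/M)\,e(\lambda|n|)\Big|\lesssim M^2\Big(\frac{\lambda}{M^4}\Big)^{1/22}.
$$
\end{lem}

\begin{proof}
Put $H=(M^4/\lambda)^{1/11}$. The claimed bound is $M^2H^{-1/2}$, so we may assume $H>1$. Then $M>\lambda^{1/4}$, and $H^4\lesssim\lambda^{2/11}$ is much smaller than both $M$ and $\lambda/M^2$.

\step{Choice of a direction.}
The function $\partial_1^3|y|=-3y_1y_2^2|y|^{-5}$ has Hessian determinant $-81|y|^{-8}$ on the axis $y_1=0$. By rotation and continuity, $\partial_v^3|y|$ has nondegenerate Hessian wherever $y$ is nearly orthogonal to $v$. Rational directions are dense, so a fixed partition of unity reduces us to the following case: $W$ is supported in a small ball $B$, and for a fixed $v\in\Z^2$, the Hessian of $g(y)=\partial_v^3|y|$ is close to a fixed invertible matrix on $2B$.

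\step{Differencing.}
For a bounded function $a$ on $\Z^2-x$ supported in $MB$, set
$$s(a)=M^{-2}\Big|\sum_n a(n)\Big|,\qquad\Delta_ha(n)=a(n+hv)\overline{a(n)}.$$
If $1\le Q\le M$, averaging over the shifts $hv$, $1\le h\le Q$, and applying Cauchy--Schwarz gives van der Corput's inequality
$$s(a)^2\lesssim Q^{-1}+\max_{1\le h\le Q}s(\Delta_ha).$$
Take $a(n)=W(n/M)e(\lambda|n|)$, and use this with $Q=H$, $H^2$, $H^4$ in turn. We obtain
$$
s(a)^8\lesssim H^{-4}+\max s(\tilde a),\qquad\tilde a=\Delta_{h_3}\Delta_{h_2}\Delta_{h_1}a,
$$
the maximum being over positive integers $h_1\le H$, $h_2\le H^2$, $h_3\le H^4$. It remains to show that $s(\tilde a)\lesssim H^{-4}$.

\step{Poisson summation.}
We have $\tilde a(n)=\widetilde W(n/M)\,e(TG(n/M))$, where $\widetilde W$ has the same properties as $W$, and
$$
T=\frac{\lambda h_1h_2h_3}{M^2},\qquad G(y)=\int_{[0,1]^3}g\Big(y+\frac{t\cdot h}Mv\Big)\,dt .
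$$
Therefore
$$
s(\tilde a)\le\sum_{k\in\Z^2}|I_k|,\qquad I_k=\int\widetilde W(y)\,e\big(TG(y)-Mk\cdot y\big)\,dy .
$$
Since $|h|\ll M$, we have $|\nabla G(y+z)-\nabla G(y)|\gtrsim|z|$ for $y,y+z\in B$. Expanding $|I_k|^2$ and integrating by parts in $y$ gives $|I_k|^2\lesssim\int(1+T|z|)^{-3}dz\lesssim T^{-2}$. For $|k|\ge C(1+T/M)$, direct integration by parts gives $|I_k|\lesssim(M|k|)^{-3}$. As $\lambda M^{-2}\le T\le\lambda M^{-2}H^7$,
$$
s(\tilde a)\lesssim\frac{(1+T/M)^2}T+\frac1{M^{3}}\lesssim\frac{M^2}\lambda+\frac{\lambda H^7}{M^4}+\frac1{M^3}\lesssim H^{-4}.\qedhere
$$
\end{proof}

\subsection{High level sets}

\begin{prop}\label{high}
Let $\E=\lambda^{1/2}\delta^{-1/2}$, or else let $\delta\ge\lambda^{-3/8}$ and $\E=\lambda^{6/11}\delta^{-7/22}$. Then $\|f\|_\infty^2\lesssim N+\E$, and there is an absolute constant $C_*$ such that
$$
|E_\alpha|\lesssim\lambda\delta^3\alpha^{-6}\qquad\text{if }\alpha^2\ge C_*\E .
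$$
\end{prop}

\begin{proof}
\underline{Smoothed kernels.}
Fix a radial Schwartz function $\chi\ge0$, with $\chi\ge1$ on $B(0,2)$ and $\widehat\chi$ supported in $B(0,1)$. For $r>0$, let
$$
\Phi^r(x)=\delta\,\s[\chi_r*\sigma_\lambda](x)=\delta\sum_{y\in\Z^2-x}\widehat\chi(y/r)\,\widehat{\sigma_\lambda}(y).
$$
The Fourier coefficients of $\Phi^r$ are nonnegative and $O(\delta r)$. Those of $\Phi^{1/\delta}$ are at least $1$ on $\A'$.

Let $\varphi$ be a smooth cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. In the sum defining $\Phi^{1/\delta}$, insert
$$1=\varphi(y)+\sum_{M=2,4,\dots}\big(\varphi(y/M)-\varphi(2y/M)\big).$$
Only $M\le2/\delta$ contribute. The term of index $M$ is $O(\delta\lambda^{1/2}M^{3/2})$ by \eqref{decay}. If $\delta\ge\lambda^{-3/8}$, it is also $O(\delta\lambda^{6/11}M^{29/22})$, by \eqref{bessel} and Lemma~\ref{expsum}. Summing over $M$,
$$
\Phi^{1/\delta}(x)=\delta\sum_{y\in\Z^2-x}\varphi(y)\,\widehat\chi(\delta y)\,\widehat{\sigma_\lambda}(y)+O(\E),
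$$
and this sum has $O(1)$ terms. In particular, $\|f\|_\infty^2\le\#\A'\le\Phi^{1/\delta}(0)\lesssim N+\E$.

For $r\le1$ we have $|\widehat\chi(\delta y)-\widehat\chi(y/r)|\lesssim(|y|/r)^{1/2}$, so \eqref{decay} also gives
$$
\|\Phi^{1/\delta}-\Phi^r\|_\infty\lesssim\lambda^{1/2}\delta r^{-1/2}+\E .
$$

\step{Duality.}
Let $u=\mathbf 1_{E_\alpha}f/|f|$. Writing $\Phi^{1/\delta}=\Phi^r+(\Phi^{1/\delta}-\Phi^r)$ with $r\le1$, we find
\begin{align*}
\alpha^2|E_\alpha|^2\le|\langle f,u\rangle|^2&\le\sum_{k\in\A'}|\widehat u_k|^2\le\langle\Phi^{1/\delta}*u,u\rangle\\
&\le C\delta r|E_\alpha|+C\big(\lambda^{1/2}\delta r^{-1/2}+\E\big)|E_\alpha|^2 .
\end{align*}
Suppose $\alpha^2\ge4C\E$, and take $r=16C^2\lambda\delta^2\alpha^{-4}$. This is at most $1$, because $\E\ge\lambda^{1/2}$. The last term above is then at most $\frac12\alpha^2|E_\alpha|^2$, and so $|E_\alpha|\lesssim\delta r\alpha^{-2}\lesssim\lambda\delta^3\alpha^{-6}$.
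\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
By \eqref{divisor}, $\|f\|_\infty^2\les N$, which is the case $p=\infty$ of (ii). For finite $p$, Conjecture~\ref{A} states that
\begin{equation}\label{goal}
\|f\|_p^p\lesssim N^{\frac{p-2}4}+\lambda\delta^3N^{\frac{p-6}2}.
\end{equation}
Since $\|f\|_2=1$, for any $\beta>0$ we have
\begin{equation}\label{layer}
\|f\|_p^p\le\beta^{p-2}+p\int_{\beta<\alpha<\|f\|_\infty}\alpha^{p-1}|E_\alpha|\,d\alpha .
\end{equation}

\step{Part (i) for $p<6$.}
We show that $\|f\|_p^p\lesssim N^{(p-2)/4}$. By H\"older's inequality and $\|f\|_2=1$, we may assume $4<p<6$. For every $\alpha$,
$$|E_\alpha|\lesssim\alpha^{-4}+N\alpha^{-6}.$$
Indeed, if $\alpha^2\ge C_*(\lambda/\delta)^{1/2}$, this follows from Proposition~\ref{high}. Otherwise $N^{1/2}\delta\lesssim N\alpha^{-2}$, and it follows from Proposition~\ref{low}.

With $\beta=N^{1/4}$, \eqref{layer} gives $\|f\|_p^p\lesssim N^{(p-2)/4}+\|f\|_\infty^{p-4}$. The last term is $\les N^{(p-4)/2}$. This is $O(N^{(p-2)/4})$, since $\frac{p-4}2<\frac{p-2}4$ and $N>\lambda^\kappa$.

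\step{Part (i) for $p\ge6$.}
The range \eqref{range} is empty for $p=6$, so let $6<p<\infty$. The inequality
$$
\E^{\frac{p-2}2}<\lambda\delta^3N^{\frac{p-6}2}
$$
is equivalent to $\delta>\lambda^{-\frac{p-6}{3p-2}}$ for the first choice of $\E$, and to $\delta>\lambda^{-\frac{10p-64}{29p-14}}$ for the second. The latter condition implies $\delta>\lambda^{-10/29}>\lambda^{-3/8}$. So under \eqref{range}, the inequality holds for an admissible $\E$.

The inequality also implies $\E\le N$, hence $\|f\|_\infty^2\lesssim N$. Now \eqref{layer} with $\beta^2=C_*\E$ and Proposition~\ref{high} give \eqref{goal}. For $p=\infty$, \eqref{range} again gives $\E\le N$ for an admissible $\E$, and $\|f\|_\infty^2\lesssim N$ is the desired bound.

\step{Part (ii).}
It remains to treat $6\le p<\infty$. By Proposition~\ref{low},
$$|E_\alpha|\les(1+\lambda\delta^3)\alpha^{-6}+N^2\alpha^{-10}.$$
With $\beta=N^{1/4}$ and $\|f\|_\infty^2\les N$, \eqref{layer} gives
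$$
\|f\|_p^p\les N^{\frac{p-2}4}+\lambda\delta^3N^{\frac{p-6}2}+N^{\frac{p-6}2}.
$$
The third term is at most the first if $p\le10$, and at most the second if $\delta>\lambda^{-1/3}$. \qed

\section{The $L^p$ norm of the convolution kernel}\label{secB}

\subsection{Two sixth moment estimates}
Both come from Proposition~\ref{dec} and a sup norm bound on each cap. The first counts frequencies, and the second counts terms in the Poisson formula.

\begin{lem}\label{thin}
If $\lambda^{-1}<\delta\lesssim\lambda^{-1/3}$ and $|a|\lesssim\mathbf 1_\A$, then $\|\s[a]\|_6\les N^{1/2}$.
\end{lem}

\begin{proof}
Here $N^{1/2}\delta\lesssim1$. Proposition~\ref{dec}, Lemma~\ref{count} and \eqref{divisor} give
$$\|\s[a]\|_6^2\les\sum_{\theta\in\mathcal C}(\#\theta')^2\lesssim\#\A'+N\log\lambda\les N.\qedhere$$
\end{proof}

\begin{lem}\label{dual}
Fix $\psi\in C_c^\infty(\R^2)$ with $\int\psi=0$, and a smooth function $b$ on the unit circle. Let $\mu=b(\cdot/\rho)\sigma_\rho$, where $|\rho-\lambda|\le1$. If $1\le M\le\lambda^{1/3}$, then
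$$\|\s[\psi_M*\mu]\|_6\les(\lambda M)^{1/2}.$$
\end{lem}

\begin{proof}
With a smooth partition of unity, split $\mu$ into $O(M^2)$ pieces $\mu_j$, carried by arcs of length $\sim\ell=\lambda M^{-2}$. Since $\ell^2/\lambda\ge1/M$, the supports of the $\psi_M*\mu_j$ form a family of $\ell$-caps for the circle of radius $\rho$. Let $\tau_j$ be the unit tangent at the midpoint of the $j$-th arc. We claim that
\begin{equation}\label{tube}
|\widehat\psi(y/M)\,\widehat{\mu_j}(y)|\lesssim(\lambda/M)^{1/2}\big(1+|y|/M+M|y\cdot\tau_j|\big)^{-3}.
\end{equation}

As $\widehat\psi(0)=0$, we have $|\widehat\psi(y/M)|\lesssim(|y|/M)^{1/2}(1+|y|/M)^{-3}$. Together with \eqref{decay}, this proves \eqref{tube} when $M|y\cdot\tau_j|\le C(1+|y|/M)$.

Otherwise $|y\cdot\tau_j|\ge CM^{-2}|y|$, while the tangent turns by only $O(M^{-2})$ along the arc. Once the arc is rescaled to unit length, the phase in $\widehat{\mu_j}(y)$ has first derivative $\sim\ell|y\cdot\tau_j|$ and higher derivatives $O(\ell|y\cdot\tau_j|)$. Three integrations by parts and $\ell\ge M$ give
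$$|\widehat{\mu_j}(y)|\lesssim\ell\,(\ell|y\cdot\tau_j|)^{-3}\le M\,(M|y\cdot\tau_j|)^{-3}.$$
Since $M\le(\lambda/M)^{1/2}$, \eqref{tube} follows.

Consider an $M\times M^{-1}$ rectangle with short side parallel to $\tau_j$, and let $n_j$ be the largest number of lattice points in a translate of it. Tiling the plane by such translates and summing \eqref{tube} over $y\in\Z^2-x$, we get
$$\|\s[\psi_M*\mu_j]\|_\infty\lesssim(\lambda/M)^{1/2}n_j.$$
Lemma~\ref{count}, applied to the maximizing translates, gives $\sum n_j^2\les M^2$. By Proposition~\ref{dec}, $\|\s[\psi_M*\mu]\|_6^2\les\lambda M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
If $\delta\le\lambda^{-1/3}$, Lemma~\ref{thin} covers all $p\le6$. So let $\delta>\lambda^{-1/3}$.

Fix a radial $\zeta\in C_c^\infty(B(0,1))$ with integral $1$, and put $\psi=\zeta_2-\zeta$. Let $M_0$ be the largest power of two not exceeding $\lambda^{1/3}$. Then $\Phi_{\lambda,\delta}=\s[\mathbf 1_\A]$, and
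$$
\mathbf 1_\A=\zeta*\mathbf 1_\A+\sum_{M=1,2,4,\dots,M_0/2}\psi_M*\mathbf 1_\A+\big(\mathbf 1_\A-\zeta_{M_0}*\mathbf 1_\A\big).
$$

\step{The first term.}
By \eqref{decay} and Poisson summation, $|\s[\zeta*\mathbf 1_\A](x)|\lesssim N(1+\lambda|x|)^{-1/2}$ on $[-\frac12,\frac12]^2$. Its $L^p$ norm is therefore
$$\les N\lambda^{-2/p}+N\lambda^{-1/2}\le\lambda^{1-2/p}\delta+N^{1/2}.$$

\step{The middle terms.}
Since $\mathbf 1_\A=\int_{\lambda-\delta}^{\lambda+\delta}\sigma_\rho\,d\rho$, Lemma~\ref{dual} gives
$$\|\s[\psi_M*\mathbf 1_\A]\|_6\les\delta(\lambda M)^{1/2}.$$
On the other hand, $\psi=\operatorname{div}V$ for the field $V(\xi)=\xi\int_1^2\zeta_t(\xi)\frac{dt}t$. This field is smooth, compactly supported and odd, so it has integral zero. Integrating by parts,
$$
\psi_M*\mathbf 1_\A=\frac1M\sum_{i=1,2}V^i_M*\Big(\frac{\xi_i}{|\xi|}\,(\sigma_{\lambda-\delta}-\sigma_{\lambda+\delta})\Big),
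$$
and Lemma~\ref{dual} now gives the bound $M^{-1}(\lambda M)^{1/2}$. The geometric mean of the two bounds is $N^{1/2}$, and there are $O(\log\lambda)$ values of $M$.

\step{The last term.}
It is bounded, and supported within $1/M_0$ of the two boundary circles of $\A$. By Lemma~\ref{thin}, it contributes $\les\lambda^{1/3}\le N^{1/2}$ to the $L^6$ norm.

\step{Conclusion.}
These three estimates prove the theorem for $p\le6$. Since $N^3>\lambda^2$, they give in particular $\|\Phi_{\lambda,\delta}\|_6\les N\lambda^{-1/3}$. Also $\|\Phi_{\lambda,\delta}\|_\infty\les N$ by \eqref{divisor}. For $p>6$, H\"older's inequality then yields $\|\Phi_{\lambda,\delta}\|_p\les N\lambda^{-2/p}$. \qed

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Eigenfunction bounds for the Laplacian on the $n$-torus}, Internat. Math. Res. Notices (1993), 61--66.

\bibitem{BBZ} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013).

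\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{CDW1} A. Cushman, C. Demeter and S. Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{CDW2} A. Cushman, C. Demeter and S. Wu, \emph{Diameter-free reverse inequalities and superorthogonality}, arXiv:2609.13105.

\bibitem{DG} C. Demeter and P. Germain, \emph{$L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus}, Proc. Edinb. Math. Soc. 67 (2024); arXiv:2306.14286, whose numbering we follow.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. 30 (2020).

\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{Du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.

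\bibitem{FGM} Y. Fu, L. Guth and D. Maldague, \emph{Sharp superlevel set estimates for small cap decouplings of the parabola}, Rev. Mat. Iberoam. 39 (2023).

\bibitem{GM} P. Germain and S. L. Rydin Myerson, \emph{Bounds for spectral projectors on tori}, Forum Math. Sigma 10 (2022).

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem{Huxley} M. N. Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford University Press, 1996.

\bibitem{Muller} W. M\"uller, \emph{Lattice points in large convex bodies}, Monatsh. Math. 128 (1999).

\bibitem{Pezzi} D. Pezzi, \emph{Sharp spectral projection estimates for the torus at $p_c=\frac{2(n+1)}{n-1}$}, arXiv:2405.02746.

\bibitem{Sogge} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

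\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{XZ} G. Xie and C. Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.

\end{thebibliography}

\end{document}
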